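\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{A pigeonhole proof that the Odd Shift is not sofic for $d\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gladkov and Mitrofanov that the Odd Shift is not sofic in any dimension $d\ge 3$. We write down one legal configuration containing many cubes, such that exchanging any two of them makes it illegal. A single application of the pigeonhole principle finishes the proof. No communication complexity and no routing theorem is needed.
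\end{abstract}

\maketitle

\section{Introduction}

A shift space is sofic if it can be enforced by local rules on finitely many hidden colors. In dimension two and above, it can be hard to tell whether a simple geometric condition has this property. A good test case is the Odd Shift $S_{odd}$, which consists of the binary configurations on $\Z^d$ whose finite connected components of 1s all have odd size.

\begin{question}
For which $d$ is $S_{odd}$ sofic?
\end{question}

The answer is positive for $d=1$, and Cassaigne announced a positive answer for $d=2$; see~\cite{GM26} for the history. Gladkov and Mitrofanov~\cite[Theorem~3.1]{GM26} recently proved that the answer is negative for every $d\ge3$. We reprove their result in full as Theorem~\ref{thm:main}. Their separate theorem on the planar case, under the Mute Ocean assumption, is not treated here.

\subsection{Non-soficity in dimension 3 and above}

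The proof in~\cite{GM26}, the only earlier one we know, places one perfect matching inside a cube and another outside it. It rests on two external results. The first is the theorem of Raz and Spieker~\cite{RS95} that deciding whether two matchings form a Hamiltonian cycle has superlinear nondeterministic communication complexity. The second is the routing bound of Alon, Chung and Graham~\cite{ACG94}, which fits the matchings into the cube. Zhang~\cite{Z26} has recently made the Raz--Spieker bound tight, using an entropy recursion and an edge coloring argument. As explained in~\cite{GM26}, the matrix of this communication problem has small rank, so the lower bound cannot come from a triangular fooling set.

We avoid the communication problem by changing two cubes at once. Our configuration has one cube for each permutation $\sigma$ in a large family. Wire number $i$ passes through all the cubes, \emph{in increasing order of $\sigma(i)$}. With this order, exchanging any two cubes closes two pieces of wire into a loop (Lemma~\ref{le:cycle}). To draw the wires in $\Z^d$ we simply draw their adjacency matrix. In this drawing paths have odd size and loops have even size, so an exchange always leads out of $S_{odd}$. But in a sofic shift, among sufficiently many cubes there are two that can be exchanged.

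\subsection{Related arguments}

Counting the hidden colorings of a border is the classical way to disprove soficity; see~\cite{P13, KM13, GJ15}. Lemma~\ref{le:exchange} is a routine form of it. From~\cite{GM26} we keep the plan of storing permutations in cubes and detecting a stray cycle by its parity. Kari and Moore~\cite{KM01} had earlier counted permutations of crossing wires against border colorings, for picture languages.

Rewiring two places that look alike, so as to change the cycle structure of a graph, is a technique of Fagin, Stockmeyer and Vardi~\cite{FSV95} in finite model theory and of G\"o\"os and Suomela~\cite{GS16} in distributed computing. Closest in spirit is Schwentick's proof~\cite{S96} that connectivity is not in monadic NP with a built-in order. It uses a long chain of permutation gadgets and a bound on the size of certain subgroups of the symmetric group. The step that we believe is new is to let each wire visit the gadgets in its own order, which makes such a bound unnecessary.

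\subsection{AI Usage Disclosure}

The proof and the text of this note were produced by an AI model.

\section{Notation and Definitions}

A \textbf{configuration} over a finite alphabet $\A$ is a map $x\colon\Z^d\to\A$. Points of $\Z^d$ are called \textbf{cells}, and two cells are neighbors if they differ by one of $\pm e_1,\dots,\pm e_d$. An \textbf{island} of $x$ is a connected component of the set of cells with nonzero symbols. A \textbf{cube} of side $m$ is a translate of $\{0,\dots,m-1\}^d$.

\begin{definition}
A set $Y\subseteq\B^{\Z^d}$ is a \textbf{shift of finite type} if, for some $r\ge1$, it consists of all configurations whose pattern on every cube of side $r+1$ belongs, up to translation, to a fixed list. We call these cubes \textbf{windows}. A shift $X\subseteq\A^{\Z^d}$ is \textbf{sofic} if $X=\pi(Y)$ for such a $Y$ and a map $\pi\colon\B\to\A$ applied cell by cell.
\end{definition}

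\begin{definition}
Let $Q$ and $Q'=Q+w$ be disjoint cubes. To \textbf{exchange} $Q$ and $Q'$ in a configuration is to swap the symbols at $c$ and $c+w$ for every $c\in Q$.
\end{definition}

Besides $S_{odd}$, we consider two shifts over $\{0,1,2\}$, where the symbol $2$ is called a \textbf{mark}. In the One-Marked Component Shift $S_{marked}$, each finite island has exactly one mark. In the Odd-Mark Component Shift $S_{OM}$, each finite island has an odd number of marks. Our configurations have finitely many nonzero cells, so conventions about infinite islands play no role.

\section{Non-Soficity of $S_{odd}$ in dimension 3 and above}

\begin{theorem}\label{thm:main}
Let $d\ge3$. Then $S_{odd}$ is not sofic, and neither are $S_{marked}$ and $S_{OM}$.
\end{theorem}

We first show that a sofic shift always permits some exchange, and then construct a graph that permits none.

\subsection{Soficity and exchanges}

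\begin{lemma}\label{le:exchange}
For every sofic shift $X\subseteq\A^{\Z^d}$ there is a constant $C$ with the following property. Given $x\in X$ and more than $C^{m^{d-1}}$ disjoint cubes of side $m$, some two of the cubes can be exchanged in $x$ so that the result lies in $X$.
\end{lemma}

\begin{proof}
Take $Y$, $\B$, $r$, $\pi$ as in the definition, and $y\in Y$ with $\pi(y)=x$. The \emph{border} of a cube is the set of its cells within $\ell_\infty$-distance $r$ of its complement. It has at most $2drm^{d-1}$ cells. Put $C=|\B|^{2dr}$. By the pigeonhole principle, $y$ colors the borders of two of the cubes identically. Exchange these two cubes in $y$.

Only non-border cells of the two cubes can change. A window containing such a cell lies inside one of the two cubes, so it now shows a pattern that $y$ had in the other. All other windows are unchanged. Hence the new configuration lies in $Y$, and we apply $\pi$ to it.
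\end{proof}

\subsection{Paths that every exchange closes into a cycle}\label{subsec:graph}

Let $I$ be a finite linearly ordered set, and let $G$ be a set of $K\ge2$ permutations of $I$. We define a graph $\Gamma$. For every $\sigma\in G$ it has a \emph{box}, consisting of \emph{entrances} $u_{\sigma,i}$, \emph{exits} $v_{\sigma,i}$ and \emph{inner edges} $u_{\sigma,i}\,v_{\sigma,\sigma(i)}$, for $i\in I$.

For each $i\in I$, list $G$ as $\sigma_1,\dots,\sigma_K$ so that
\[
\sigma_1(i)\le\sigma_2(i)\le\dots\le\sigma_K(i),
\]
breaking ties arbitrarily. Add the \emph{outer edges} needed to form the path
\[
P_i:\qquad u_{\sigma_1,i},\ v_{\sigma_1,\sigma_1(i)},\ u_{\sigma_2,i},\ v_{\sigma_2,\sigma_2(i)},\ \dots,\ u_{\sigma_K,i},\ v_{\sigma_K,\sigma_K(i)}.
\]
The entrance $u_{\sigma,i}$ lies only on $P_i$, and the exit $v_{\sigma,a}$ lies only on $P_{\sigma^{-1}(a)}$. So $\Gamma$ is the disjoint union of the paths $P_i$.

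For distinct $\sigma,\tau\in G$, let $\Gamma^{\sigma,\tau}$ be obtained from $\Gamma$ by replacing the inner edges of the boxes $\sigma$ and $\tau$ with
\[
u_{\sigma,i}\,v_{\sigma,\tau(i)}\qquad\text{and}\qquad u_{\tau,i}\,v_{\tau,\sigma(i)}\qquad(i\in I).
\]
Every vertex keeps its degree, which is $1$ or $2$.

\begin{lemma}\label{le:cycle}
For all distinct $\sigma,\tau\in G$, some connected component of $\Gamma^{\sigma,\tau}$ is a cycle.
\end{lemma}

\begin{proof}
Let $a$ be the least element of $I$ at which $\sigma^{-1}$ and $\tau^{-1}$ disagree. Put $i=\sigma^{-1}(a)$ and $j=\tau^{-1}(a)$, so that $i\ne j$. Since $\tau(i)\ne a=\sigma(i)$, the maps $\sigma^{-1}$ and $\tau^{-1}$ also disagree at $\tau(i)$. Hence $\tau(i)>a$, and symmetrically $\sigma(j)>a$. That is,
\[
\sigma(i)<\tau(i)\qquad\text{and}\qquad\tau(j)<\sigma(j).
\]
So $P_i$ visits box $\sigma$ before box $\tau$, and contains a subpath from $v_{\sigma,a}$ to $u_{\tau,i}$. Likewise $P_j$ contains a subpath from $v_{\tau,a}$ to $u_{\sigma,j}$. These two disjoint subpaths use no inner edge of either box, so they survive in $\Gamma^{\sigma,\tau}$. As $\sigma(i)=\tau(j)=a$, two of the new edges close them into a cycle:
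\[
v_{\sigma,a}\xrightarrow{\ P_i\ }u_{\tau,i}\xrightarrow{\text{ new }}v_{\tau,a}\xrightarrow{\ P_j\ }u_{\sigma,j}\xrightarrow{\text{ new }}v_{\sigma,a}.
\]
All degrees are at most $2$, so this cycle is a whole component.
\end{proof}

\subsection{Reducing the theorem to a single configuration}

In the next section we draw $\Gamma$ in $\Z^d$ and obtain the following.

\begin{proposition}\label{prop:drawing}
Let $d\ge3$ and $n\ge2$. There are a binary configuration $x$ with finitely many 1s and a family of $(n!)^{n^{d-2}}$ disjoint cubes of side $4n$ such that:
\begin{enumerate}
\item every island of $x$ has odd size;
\item exchanging any two of the cubes creates an island of even size.
\end{enumerate}
Moreover, one cell of each island of $x$ can be marked so that every such exchange creates an island without marks.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $S_{odd}$ is sofic, and take $C$ from Lemma~\ref{le:exchange}. For large $n$ we have $n!>C^{4^{d-1}n}$, and therefore
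\[
(n!)^{n^{d-2}}>C^{(4n)^{d-1}}.
\]
The configuration $x$ lies in $S_{odd}$ by~(1), so some exchange keeps it in $S_{odd}$. This contradicts~(2). The marked version of $x$ lies in both $S_{marked}$ and $S_{OM}$, and after any exchange it lies in neither. So the same contradiction arises for these two shifts.
\end{proof}

\section{Geometric Realization of the Graph}

Each vertex will be a straight rod, and each edge a single cell joining two rods where they cross; see Figure~\ref{fig:exchange}.

\begin{proof}[Proof of Proposition~\ref{prop:drawing}]
Let $I=\{0,\dots,n-1\}^{d-1}$, with any linear order. Write its elements as $(s,z)$, and call $z\in\{0,\dots,n-1\}^{d-2}$ the \emph{layer}. Let $G$ consist of all permutations of $I$ that preserve each layer, so that $K=|G|=(n!)^{n^{d-2}}$. Every edge of $\Gamma$, and of each $\Gamma^{\sigma,\tau}$, joins an entrance to an exit of the same layer.

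\smallskip
\noindent{\it The drawing.} Fix a bijection $k\colon G\to\{0,\dots,K-1\}$. Put $L=4nK$ and $h(\sigma,s)=4nk(\sigma)+4s$. The numbers $h(\sigma,s)$ are distinct multiples of $4$ in $[0,L)$. Represent the vertices by \emph{rods} and the edges by \emph{pins}, as follows:
\begin{align*}
u_{\sigma,(s,z)}&\ \longmapsto\ \{(t,\ h(\sigma,s),\ 4z):0\le t\le L\},\\
v_{\tau,(s',z)}&\ \longmapsto\ \{(h(\tau,s'),\ t,\ 4z)+2e_3:0\le t\le L\},\\
\text{the edge }u_{\sigma,(s,z)}\,v_{\tau,(s',z)}&\ \longmapsto\ \text{the cell }(h(\tau,s'),\ h(\sigma,s),\ 4z)+e_3.
\end{align*}
The \emph{drawing} of a graph has 1s on its rods and pins, and 0s elsewhere. Let $x$ be the drawing of $\Gamma$.

\smallskip
\noindent{\it Islands.} Modulo $4$, the third coordinate is $0$ on entrance rods, $1$ on pins and $2$ on exit rods. Distinct rods of the same kind are at distance at least $4$, and so are distinct pins. Thus no two rods touch, no two pins touch, and a pin touches exactly the two rods of its edge. So islands correspond to components of the graph. Since $L$ is even, a component with $p$ vertices and $q$ edges gives an island of size
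\[
p(L+1)+q\equiv p+q\pmod 2.
\]
This is odd for a path ($q=p-1$) and even for a cycle ($q=p$). In particular, (1) holds.

\smallskip
\noindent{\it Cubes.} For $\sigma\in G$ let
\[
Q_\sigma=\{0,\dots,4n-1\}^d+4nk(\sigma)(e_1+e_2).
\]
These cubes are disjoint. Up to translation, the rods form the same pattern in each of them. The pins in $Q_\sigma$ are exactly those of the inner edges of box $\sigma$. Relative to the corner of $Q_\sigma$, they are the cells $(4s',4s,4z)+e_3$ with $\sigma(s,z)=(s',z)$. Therefore exchanging $Q_\sigma$ and $Q_\tau$ turns $x$ into the drawing of $\Gamma^{\sigma,\tau}$. By Lemma~\ref{le:cycle}, this drawing has an island of even size, which proves~(2).

\smallskip
\noindent{\it Marks.} On the rod of the first vertex of each $P_i$, mark the cell with $t=L$. These cells lie outside all the cubes, so no exchange moves them. The marked vertices have degree $1$ in $\Gamma^{\sigma,\tau}$, so none of them is on the cycle.
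\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \X in {0,7.5}{
  \begin{scope}[xshift=\X cm]
    \fill[black!12] (-0.45,-0.45) rectangle (1.45,1.45);
    \fill[black!12] (1.55,1.55) rectangle (3.45,3.45);
    \foreach \c in {0,1,2,3}{
      \draw (-0.6,\c) -- (3.6,\c);
      \draw (\c,-0.6) -- (\c,3.6);
    }
    \node[left] at (-0.6,0) {$u_{\sigma,0}$};
    \node[left] at (-0.6,1) {$u_{\sigma,1}$};
    \node[left] at (-0.6,2) {$u_{\tau,0}$};
    \node[left] at (-0.6,3) {$u_{\tau,1}$};
    \node[below] at (0,-0.6) {$v_{\sigma,0}$};
    \node[below] at (1,-0.6) {$v_{\sigma,1}$};
    \node[below] at (2,-0.6) {$v_{\tau,0}$};
    \node[below] at (3,-0.6) {$v_{\tau,1}$};
  \end{scope}
}
\foreach \a/\b in {0/0,1/1,3/2,2/3,0/2,2/1}{\fill (\a,\b) circle (4pt);}
\begin{scope}[xshift=7.5cm]
  \foreach \c in {1,2}{\draw[red,ultra thick] (-0.6,\c) -- (3.6,\c);}
  \foreach \c in {0,2}{\draw[red,ultra thick] (\c,-0.6) -- (\c,3.6);}
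  \foreach \a/\b in {1/0,0/1,2/2,3/3,0/2,2/1}{\fill (\a,\b) circle (4pt);}
\end{scope}
\end{tikzpicture}
\caption{One layer seen from above, for just two permutations of $\{0,1\}$: the identity $\sigma$ and the transposition $\tau$. Rods are joined only at the pins (dots). Left: two paths. Right: after the shaded cubes are exchanged, the four bold rods form a cycle.}
\label{fig:exchange}
\end{figure}

\begin{remark}
The drawing also recovers the result of~\cite{GM26} that the One-Component Shift, which allows at most one finite island, is not sofic for $d\ge3$. Extend the first rod of each $P_i$ to $t=L+1$, and fill the wall $\{L+2\}\times\{0,\dots,L\}^{d-1}$ with 1s. There is now a single island, and every exchange separates a cycle from it.
\end{remark}

\begin{remark}
Let $\ell\ge2$, and let $N$ be any infinite set of positive integers containing no multiple of $\ell$. For $d\ge3$, the shift in which all finite islands have their size in $N$ is not sofic. Indeed, take $L\ge4nK$ with $\ell\mid L+2$, and then prolong the first rod of each $P_i$ until its island has size in $N$. A cycle with $p$ vertices avoids the prolonged rods, so its island has size $p(L+2)\notin N$.
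\end{remark}

\end{document}
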